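\documentclass{amsart}
\usepackage{amssymb}
\usepackage[french,english]{babel}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\sfA}{\mathsf A}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfE}{\mathsf E}
\newcommand{\sfF}{\mathsf F}
\newcommand{\Fs}{F_{\mathrm{sep}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\gAut}{\mathbf{Aut}}
\DeclareMathOperator{\gSpin}{\mathbf{Spin}}
\DeclareMathOperator{\gSO}{\mathbf{SO}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}

\title[Outer automorphisms in type $\mathsf E_6$]{Outer automorphisms of groups of type $\mathsf E_6$ in cohomological dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

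\begin{document}
\maketitle

\begin{abstract}
Garibaldi and Petersson conjectured that an adjoint or simply connected absolutely almost simple group has an outer automorphism whenever its Tits class permits one. Qu\'eguiner-Mathieu and Tignol found counterexamples among classical groups, after which only type $^2\sfE_6$ was undecided. We prove the conjecture in this type over all fields of cohomological $2$-dimension at most $3$ and characteristic different from $2$ and $3$. We also construct, over a field of this kind, a group of type $^2\sfE_6$ that has outer automorphisms, but none of finite order. The main tool is a subgroup of type $\sfD_4$, which turns the problem into a question on spinor norms. Over arbitrary fields we obtain only a sufficient condition.
\end{abstract}

\selectlanguage{french}
\begin{abstract}
Nous montrons que tout groupe de type $^2\sfE_6$ dont la classe de Tits est nulle poss\`ede un automorphisme ext\'erieur, lorsque le corps de base est de $2$-dimension cohomologique au plus $3$ et de caract\'eristique diff\'erente de $2$ et $3$. Nous donnons aussi un exemple o\`u tous ces automorphismes sont d'ordre infini. Sur un corps quelconque, nous n'obtenons qu'une condition suffisante.
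\end{abstract}
\selectlanguage{english}

\section{Introduction}

Let $G$ be an absolutely almost simple algebraic group over a field $F$, adjoint or simply connected, with Dynkin diagram $\Delta$. The homomorphism
\[
\Aut(G)\to\Aut(\Delta)
\]
between the groups of automorphisms defined over $F$ has a section when $G$ is quasi-split, but in general it need not be onto. Garibaldi \cite[\S2]{Gar} observed that its image fixes the Tits class $t_G\in H^2(F,C)$, where $C$ is the center of the simply connected cover of $G$. Suppose $\Aut(\Delta)$ has order $2$. Following Qu\'eguiner-Mathieu and Tignol \cite{QT}, we consider three conditions, each of which is implied by the next:
\begin{description}
\item[(Out~1)] $\Aut(\Delta)$ fixes $t_G$;
\item[(Out~2)] some $F$-automorphism of $G$ is outer;
\item[(Out~3)] some $F$-automorphism of $G$ is outer and of order $2$.
\end{description}
Garibaldi proved that the Tits class is the only obstruction for groups of inner type. Garibaldi and Petersson \cite[Conjecture~1.1.2]{GP} conjectured that this remains true in outer type, and they proved it for $^3\sfD_4$ and for $^2\sfA_n$ with $n$ even. In \cite{QT} the three conditions are shown to be equivalent in type $^2\sfA_5$, and pairwise inequivalent in all the other types $^2\sfA_n$ with $n$ odd and in the types $^2\sfD_n$.

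This leaves type $^2\sfE_6$. The groups of this type that arise from an Albert algebra and a quadratic extension by Tits's construction satisfy (Out~3). Over local fields, including $\mathbb R$, these are all the groups with trivial Tits class, see \cite{GP07}. We prove the following.

\begin{thm}\label{main.thm}
\begin{enumerate}
\item Let $F$ be a field of characteristic different from $2$ and $3$ with $\cd_2F\leq3$. For every group $G$ of type $^2\sfE_6$ over $F$, conditions (Out~1) and (Out~2) are equivalent. They hold if and only if $t_G=0$.
\item Over a suitable field of this kind, there is a group of type $^2\sfE_6$ that satisfies (Out~2) but not (Out~3). All its outer automorphisms have infinite order.
\end{enumerate}
\end{thm}

Assertion (1) applies to function fields of complex threefolds, of curves over $p$-adic fields or totally imaginary number fields, and of surfaces over finite fields of characteristic at least $5$. Assertion (2) extends to type $\sfE_6$ the difference between (Out~2) and (Out~3) found in \cite{QT}. It also shows that (1) cannot be proved by exhibiting an involution.

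We deduce (1) from a criterion that needs no hypothesis on the cohomological dimension. Here a quadratic form over an \'etale algebra is a family of forms, one over each field factor, and all conditions are imposed on every factor.

\begin{thm}\label{crit.thm}
Let $G$ be a group of type $^2\sfE_6$ with $t_G=0$ over an infinite field $F$ of characteristic different from $2$ and $3$. The construction of \S\ref{translation.sec} and \S\ref{spinor.sec} yields a cubic \'etale $F$-algebra $L$, an element $w\in L^\times$, and an $8$-dimensional quadratic form $q$ over $E=L[\sqrt w]=L[X]/(X^2-w)$, with the following properties:
\begin{enumerate}
\item $q$ is congruent modulo $I^3E$ to a form of dimension $6$;
\item if $\qf{1,-\sqrt w}\otimes q$ is isotropic, then $G$ satisfies (Out~2).
\end{enumerate}
\end{thm}

A group $G$ of type $\sfE_6$ with $t_G=0$ has a Rost invariant, whose order divides $12$ (see \S\ref{examples.sec}). Theorem~\ref{main.thm}(2) rests on the next result.

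\begin{thm}\label{twelve.thm}
Let $G$ be a group of type $^2\sfE_6$ with $t_G=0$ over a field of characteristic different from $2$ and $3$. If its Rost invariant has order $12$, then $G$ has no automorphism of order $2$, inner or outer.
\end{thm}

These results fall short of the full conjecture in type $^2\sfE_6$: we do not know whether (Out~1) implies (Out~2) over every field. Remark~\ref{limit.rem} indicates where the method stops.

In \S\ref{translation.sec} we find a subgroup $H\subset G$ of type $\sfD_4$, and show that the variety of outer automorphisms of $G$ is induced from a torsor under the center of $H$. The inclusion $\sfD_4\subset\sfE_6$ also underlies \cite{GP}, where it serves to construct automorphisms of the smaller group. In \S\ref{spinor.sec} we express the central torsor as the corestriction of a spinor norm and apply the norm principle of Gille \cite{Gi} (see also Merkurjev \cite{Me96}). The same principle is applied to spinor groups in \cite{BCM} and \cite{Sc}. Section~\ref{examples.sec} contains the proof of Theorem~\ref{twelve.thm} and the example, which uses a tower of function fields in the manner of Merkurjev \cite{Me91}.

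\subsection*{Notation}
All fields have characteristic different from $2$ and $3$, and $\Fs$ is a separable closure of $F$. Since a simply connected group and its adjoint group have the same automorphisms, we always take $G$ simply connected. Its center is $C$, and $\gAut(G)$ is its automorphism group scheme. We write $I^nF$ for the $n$-th power of the fundamental ideal of the Witt ring. Our general references are \cite{KMRT} and \cite{EKM}.

\section{Groups of type $\sfE_6$, and associated groups of type $\sfD_4$}
\label{translation.sec}

This section translates (Out~2) into a condition on a subgroup of type $\sfD_4$. We assume that $F$ is infinite.

\subsection{The split group}

Let $J$ be the split Albert algebra, with norm $N$, trace bilinear form $T$ and adjoint $x\mapsto x^\sharp$. Decompose it as
\[
J=Fe_1\oplus Fe_2\oplus Fe_3\oplus J_1\oplus J_2\oplus J_3,
\]
where the $e_i$ are the diagonal idempotents and $J_i$ is the $8$-dimensional off-diagonal space opposite to $e_i$. For $x=\sum\alpha_ie_i+\sum x_i$ we have
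\begin{equation}\label{norm.eq}
N(x)=\alpha_1\alpha_2\alpha_3-\sum_i\alpha_i\,n_i(x_i)+t(x_1,x_2,x_3),
\end{equation}
with $n_i$ a nondegenerate quadratic form and $t$ a nonzero trilinear form.

Let $G_s$ be the group of isometries of $N$. For $g\in G_s$, define $g^\dagger$ by $T(gx,g^\dagger y)=T(x,y)$. We use the following classical facts; see \cite[Ch.~5 and~7]{SV} and \cite[Ch.~IX]{KMRT}.
\begin{enumerate}
\item[(a)] The group $G_s$ is split and simply connected of type $\sfE_6$. The map $g\mapsto g^\dagger$ is an outer automorphism of order $2$, and $(gx)^\sharp=g^\dagger(x^\sharp)$.
\item[(b)] The stabilizer of $1$ in $G_s$ is $\gAut(J)$, on which $\dagger$ is the identity. Over $\Fs$, the group $G_s$ is transitive on the elements of a given nonzero norm, and every element with separable characteristic polynomial is conjugate under $\gAut(J)$ to a diagonal one.
\item[(c)] The subgroup $H_s\subset\gAut(J)$ that fixes $e_1$, $e_2$, $e_3$ is the split group $\gSpin_8$. The spaces $J_1$, $J_2$, $J_3$ are its vector representation and its two half-spin representations.
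\end{enumerate}

Let $G_s$ act on $W_s=J\oplus J$ by $g(x,y)=(gx,g^\dagger y)$, and put $\theta(x,y)=(y,x)$. We obtain a representation of $\widetilde G_s=G_s\rtimes\qf\theta$. The quotient of $\widetilde G_s$ by the center of $G_s$ is $\gAut(G_s)$.

Let $S_s$ be the torus of triples $s=(s_1,s_2,s_3)$ with $s_1s_2s_3=1$. We embed it in $G_s$ by letting $s$ act as $s_i^{-2}$ on $e_i$ and as $s_i$ on $J_i$. Then $s^\dagger=s^{-1}$. The $2$-torsion subgroup $Z_s$ of $S_s$ is the center of $H_s$, and the triples with $s_1=s_2=s_3$ form the center of $G_s$.

\begin{lemma}\label{centralizer.lem}
The centralizer of $H_s$ in $\widetilde G_s(\Fs)$ is $S_s(\Fs)\cup\theta S_s(\Fs)$.
\end{lemma}

\begin{proof}
Both $S_s$ and $\theta$ centralize $H_s$. Suppose $g\in G_s(\Fs)$ centralizes $H_s$. By (c), it preserves the span of the $e_i$ and acts on each $J_i$ by a scalar $s_i$. Comparing terms in \eqref{norm.eq}, we find $s_1s_2s_3=1$ and $ge_i=s_i^{-2}e_i$.
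\end{proof}

\begin{lemma}\label{generic.lem}
There is a nonempty $\widetilde G_s$-stable open subset $U_s\subset W_s$ such that the stabilizer in $G_s(\Fs)$ of every point of $U_s(\Fs)$ is conjugate to $H_s(\Fs)$.
\end{lemma}

\begin{proof}
By (a), the polynomial
\[
p_{x,y}(X)=X^3-T(x,y)X^2+T(x^\sharp,y^\sharp)X-N(x)N(y)
\]
depends only on the $\widetilde G_s$-orbit of $(x,y)$. Let $U_s$ be the set where it has three distinct nonzero roots. This set contains $(1,y)$ for every diagonal $y$ with distinct nonzero entries.

Let $(x,y)\in U_s(\Fs)$. By (b) we may assume $x=\lambda\cdot1$. Then $p_{x,y}$ is the characteristic polynomial of $\lambda y$, so we may further assume that $y$ is diagonal with distinct entries. The stabilizer of $(x,y)$ now consists of the automorphisms of $J$ that fix $y$. As $1$, $y$, $y^2$ span the same space as $e_1$, $e_2$, $e_3$, it is $H_s(\Fs)$.
\end{proof}

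\subsection{Groups with trivial Tits class}

\begin{prop}\label{twist.prop}
Let $G$ be a group of type $^2\sfE_6$. Condition (Out~1) holds if and only if $t_G=0$. In that case $G$ is the twist of $G_s$ by a cocycle $z$ with values in the normalizer of $H_s$ in $\widetilde G_s(\Fs)$.
\end{prop}

\begin{proof}
The group $C$ has order $3$ and is inverted by the symmetry of $\Delta$. This gives the first assertion.

Assume $t_G=0$. Then $G$ is the twist of its quasi-split inner form $G_0$ by a cocycle with values in $G_0$, see \cite[\S31.A]{KMRT}. Since $G_0$ is the twist of $G_s$ by a homomorphism from the Galois group to $\qf\theta$, the group $G$ is the twist of $G_s$ by a cocycle $z$ with values in $\widetilde G_s$.

The twist of $U_s$ by $z$ is a nonempty open subset of an $F$-vector space, so it has a rational point. This is an element $v\in U_s(\Fs)$ such that $z_\gamma\gamma(v)=v$ for all $\gamma$ in the Galois group. Replace $v$ by $g^{-1}v$ and $z_\gamma$ by $g^{-1}z_\gamma\gamma(g)$, for a suitable $g\in G_s(\Fs)$. By Lemma~\ref{generic.lem}, we can arrange in this way that the stabilizer of $v$ is $H_s(\Fs)$. The stabilizer of $\gamma(v)$ is then $H_s(\Fs)$ too, hence $z_\gamma$ normalizes $H_s$.
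\end{proof}

We fix $G$ and $z$ as in the proposition until the end of \S\ref{spinor.sec}. By Lemma~\ref{centralizer.lem}, conjugation by $z_\gamma$ preserves $S_s$ and $\theta S_s$. Twisting $W_s$, $H_s$, $S_s$, $Z_s$ and $\theta S_s$, we get a representation $W$ of $G$, subgroups $H$, $S$, $Z$ of $G$, and a right $S$-torsor $Y$. The algebra $K=\End_G(W)$ is the quadratic extension of $F$ over which $G$ becomes of inner type. We write $K=F(\sqrt a)$.

The twist of $\theta G_s$ is the $G$-torsor induced from $Y$, and its quotient by $C$ is the nonidentity component of $\gAut(G)$. Therefore
\begin{equation}\label{out.eq}
\text{(Out~2) holds}\iff [Y]\text{ has trivial image in }H^1(F,G/C).
\end{equation}

Each $z_\gamma$ permutes the three nontrivial isotypic components $J_i\oplus J_i$ of the $H_s$-module $W_s$. Their sum thus twists to a subspace $M\subset W$. Put
\[
A=\End_H(M).
\]
Over $\Fs$, this algebra is a product of three copies of $M_2(\Fs)$. Hence its center $L$ is a cubic \'etale $F$-algebra, and $A$ is a quaternion algebra over $L$. The subalgebra $L_K=L\otimes_FK$ of $A$ becomes the algebra of diagonal matrices over $\Fs$. Let $x\mapsto\overline x$ be the automorphism of $L_K$ induced by the conjugation of $K$. By the Skolem--Noether theorem we can write
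\[
A=L_K\oplus jL_K,\qquad jx=\overline xj\ \text{ for $x\in L_K$},\qquad j^2=w\in L^\times.
\]
This defines the algebra $L$ and the element $w$ of Theorem~\ref{crit.thm}.

\subsection{Reduction to the center of $H$}

Let $S'$ and $S_0$ be the $F$-tori defined by the equation $x\overline x=1$ in $L_K$ and in $K$ respectively. Then
\[
H^1(F,S')=L^\times/N_{L_K/L}(L_K^\times)
\quad\text{and}\quad
H^1(F,S_0)=F^\times/N_{K/F}(K^\times).
\]
An element $s\in S_s$ acts on $J_i\oplus J_i$ as $\diag(s_i,s_i^{-1})$. Restriction to $M$ therefore identifies $S$ with the kernel of $N_{L_K/K}\colon S'\to S_0$. We get a commutative diagram with exact rows
\begin{equation}\label{tori.eq}
\begin{array}{ccccccccc}
1&\to&C&\to&S_0&\xrightarrow{\ \ 3\ \ }&S_0&\to&1\\
&&\downarrow&&\downarrow&&\|&&\\
1&\to&S&\to&S'&\xrightarrow{N_{L_K/K}}&S_0&\to&1.
\end{array}
\end{equation}
Under this identification, $Z$ is the kernel of $N_{L/F}$ on $R_{L/F}(\mu_2)\subset S'$. The homomorphism
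\[
\nu\colon R_{L/F}(\mu_2)\to Z,\qquad \varepsilon\mapsto\varepsilon\,N_{L/F}(\varepsilon)
\]
induces a map $\nu_*\colon L^\times/L^{\times2}\to H^1(F,Z)$. Since $\nu$ is trivial on the diagonal $\mu_2$, the map $\nu_*$ is trivial on $F^\times$.

\begin{prop}\label{central.prop}
The classes $[Y]$ and $\nu_*(w)$ have the same image in $H^1(F,S/C)$. In particular, if $\nu_*(w)$ has trivial image in $H^1(F,H)$, then $G$ satisfies (Out~2).
\end{prop}

\begin{proof}
The elements of $\theta S_s$ have square $1$, and they act on each $J_i\oplus J_i$ by antidiagonal matrices. Restriction to $M$ thus gives an $S$-equivariant map from $Y$ to the $S'$-torsor
\[
\{jx\mid (jx)^2=1\}=\{jx\mid x\overline x=w^{-1}\}.
\]
As $w^2$ is a norm from $L_K$, the image of $[Y]$ in $H^1(F,S')$ is the class of $w$.

The map $H^1(F,S')\to H^1(F,S_0)$ is induced by $N_{L/F}$, and it is trivial on the image of $H^1(F,S)$. Hence $N_{L/F}(w)$ is a norm from $K$. It follows that the image of $\nu_*(w)$ in $H^1(F,S')$, which is the class of $wN_{L/F}(w)$, is also the class of $w$.

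Consequently, $[Y]$ and $\nu_*(w)$ differ in $H^1(F,S)$ by an element coming from $S_0(F)$. By \eqref{tori.eq}, such an element comes from $H^1(F,C)$, so it vanishes in $H^1(F,S/C)$. This proves the first assertion. The second follows from \eqref{out.eq}, because the map $Z\to G/C$ factors through $H$.
\end{proof}

\section{Outer automorphisms and spinor norms}\label{spinor.sec}

The group $H$ is trialitarian in general, but it becomes the spinor group of a quadratic form over $E=L[\sqrt w]$. We work over $E$ and return to $F$ by corestriction.

\subsection{The quadratic form $q$}

Let $E_1\subset\Fs$ be a field factor of $E$. The map $L\to E_1$ singles out one of the three representations $J_i$, and we number them so that it is $J_1$. The $H_{E_1}$-module $M\otimes_LE_1$ is a form of $J_1\oplus J_1$. Its endomorphism algebra is $A\otimes_LE_1$, which is split because $w$ is a square in $E_1$. Thus $H_{E_1}$ has a representation $V$ over $E_1$ that is a form of $J_1$.

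The invariant quadratic forms on $V$ make up a one-dimensional space, as one checks over $\Fs$. Let $q_1$ be a nonzero one. The map $H_{E_1}\to\gSO(q_1)$ identifies $H_{E_1}$ with $\gSpin(q_1)$. Its kernel is the image of
\[
\iota\colon\mu_2\to Z_{E_1},\qquad \varepsilon\mapsto(1,\varepsilon,\varepsilon).
\]
As $E_1$ runs over the factors of $E$, the forms $q_1$ make up the form $q$ of Theorem~\ref{crit.thm}.

\begin{lemma}\label{clifford.lem}
The form $q_1$ is congruent modulo $I^3E_1$ to a form of dimension $6$.
\end{lemma}

\begin{proof}
Let $d$ be the discriminant of $q_1$, and let $c$ be the Brauer class of its Clifford algebra. We first show that the field $E'=E_1(\sqrt a,\sqrt d)$ splits $c$. Since $E'$ splits $K$, the module $W_{E'}$ has a direct summand that is a form of $J$. Each half-spin representation of $\gSpin(q_1)$ occurs in this summand exactly once over $\Fs$. Since $d$ is a square in $E'$, the absolute Galois group of $E'$ does not interchange these two representations. Both are therefore defined over $E'$, which means $c_{E'}=0$, see \cite[\S27.B]{KMRT}.

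It follows that the restriction of $c$ to $E_1(\sqrt d)$ is the class of a quaternion algebra $B'$. We claim that
\[
c=[B]+(d,y)
\]
for some quaternion $E_1$-algebra $B$ and some $y\in E_1^\times$. This is clear if $d$ is a square. Otherwise, the corestriction of $B'$ to $E_1$ is $2c=0$. By Albert's theorems \cite[(3.1), (2.22)]{KMRT}, the algebra $B'$ is then extended from a quaternion $E_1$-algebra $B$. The class $c-[B]$ is split by $E_1(\sqrt d)$, and the claim follows.

Let $n_B$ be the norm form of $B$. The $6$-dimensional form $\qf{y,-yd}\perp n_B$ has discriminant $d$ and Clifford invariant $c$. By Merkurjev's theorem \cite[\S44]{EKM}, it is congruent to $q_1$ modulo $I^3E_1$.
\end{proof}

\subsection{Corestriction of spinor norms}

For a field extension $F'/F$, consider the connecting homomorphism
\[
\delta_{F'}\colon (H/Z)(F')\to H^1(F',Z).
\]
Its image is the kernel of $H^1(F',Z)\to H^1(F',H)$. Gille's norm principle \cite[Th\'eor\`eme~A]{Gi} (see also \cite[Theorem~4.1]{BCM}) holds for every separable central isogeny of semisimple groups. For $H\to H/Z$ it reads as follows.

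\begin{thm}[Gille]\label{gille.thm}
Let $F'/F$ be a finite separable field extension. If $u\in(H/Z)(F')$ is $R$-equivalent to the identity, then $\Cor_{F'/F}\delta_{F'}(u)$ lies in the image of $\delta_F$.
\end{thm}

\begin{prop}\label{spinor.prop}
If $b\in E^\times$ is a spinor norm of $q$, then $\nu_*\bigl(N_{E/L}(b)\bigr)$ has trivial image in $H^1(F,H)$.
\end{prop}

\begin{proof}
Let $E_1$ be a factor of $E$, and let $u\in\gSO(q_1)(E_1)$ have spinor norm $b_1$, the component of $b$ in $E_1$. The spinor norm is the connecting map of $\gSpin(q_1)\to\gSO(q_1)$. Hence the image $\overline u$ of $u$ in $H/Z$ satisfies $\delta_{E_1}(\overline u)=\iota_*(b_1)$. The Cayley transform shows that $\gSO(q_1)$ is a rational variety, so $u$ and $\overline u$ are $R$-equivalent to the identity. Applying Theorem~\ref{gille.thm} to each factor and multiplying, we see that $\Cor_{E/F}\iota_*(b)$ lies in the image of $\delta_F$.

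It remains to compute this class. The maps $\iota$ come from a single homomorphism $\mu_2\to Z_L$ over $L$, so
\[
\Cor_{E/F}\iota_*(b)=\Cor_{L/F}\iota_*\bigl(N_{E/L}(b)\bigr).
\]
The map $\Cor_{L/F}\circ\,\iota_*$ is induced by the composite $R_{L/F}(\mu_2)\to R_{L/F}(Z_L)\to Z$, where the second arrow is the norm. Over $\Fs$ this composite is
\[
(\varepsilon_1,\varepsilon_2,\varepsilon_3)\mapsto
(1,\varepsilon_1,\varepsilon_1)(\varepsilon_2,1,\varepsilon_2)(\varepsilon_3,\varepsilon_3,1)
=(\varepsilon_2\varepsilon_3,\varepsilon_1\varepsilon_3,\varepsilon_1\varepsilon_2),
\]
which is $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit.thm}]
Assertion (1) is Lemma~\ref{clifford.lem}. For (2), assume that $\qf{1,-\sqrt w}\otimes q$ is isotropic. Then $\sqrt w$ is a quotient of two nonzero values of $q_1$ in each factor $E_1$. (If $q_1$ is itself isotropic, this holds because $q_1$ is universal.) Hence $\sqrt w$ is the spinor norm of a product of two reflections. By Proposition~\ref{spinor.prop}, the class
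\[
\nu_*\bigl(N_{E/L}(\sqrt w)\bigr)=\nu_*(-w)=\nu_*(w)
\]
has trivial image in $H^1(F,H)$. Proposition~\ref{central.prop} now gives (Out~2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}(1)]
We know that (Out~2) implies (Out~1), and that (Out~1) is equivalent to $t_G=0$. Assume $t_G=0$. If $F$ is finite, then $G$ is quasi-split and satisfies (Out~2), so we may suppose that $F$ is infinite.

Each factor $E_1$ of $E$ is a finite separable extension of $F$, hence $H^4(E_1,\mathbb Z/2)=0$. By \cite{OVV}, every $4$-fold Pfister form over $E_1$ lies in $I^5E_1$, so it is hyperbolic by the Arason--Pfister Hauptsatz. Thus $I^4E_1=0$. Theorem~\ref{crit.thm}(1) then shows that the $16$-dimensional form $\qf{1,-\sqrt w}\otimes q_1$ is Witt-equivalent to a form of dimension $12$. It is therefore isotropic, and Theorem~\ref{crit.thm}(2) applies.
\end{proof}

\begin{remark}\label{limit.rem}
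The proof uses only that $I^4$ vanishes over the separable extensions of $F$ of degree at most $6$. Without such a hypothesis, the form in Theorem~\ref{crit.thm}(2) can be anisotropic. For the compact real group of type $\sfE_6$, we have $L=\mathbb R^3$, the element $w$ is totally positive, and $q$ is definite. The form $\qf{1,-\sqrt w}\otimes q$ is then definite over the factors where $\sqrt w<0$. This group does satisfy (Out~3), so the condition in Theorem~\ref{crit.thm}(2) is not necessary for (Out~2).
\end{remark}

\section{Automorphisms of order $2$ and the Rost invariant}\label{examples.sec}

Write $H^3(F)$ for $H^3(F,\mathbb Q/\mathbb Z(2))$. We need the following properties of the Rost invariant $r$, for which we refer to Merkurjev's part of \cite{GMS} (\S9, \S16 and Appendix~B) and to \cite[\S31.B]{KMRT}.
\begin{enumerate}
\item[(R1)] The Rost invariant of a quasi-split simply connected group of type $\sfE_6$ has order $6$ if the group is split, and order $12$ otherwise. Its value on a versal torsor has the same order.
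\item[(R2)] The Rost invariant of a torsor under the split group $\gSpin_{16}$ is the Arason invariant of the associated quadratic form.
\item[(R3)] Let $E_1,\dots,E_m$ be finite separable extensions of $F$, and let $X_i$ be a torsor under an absolutely almost simple simply connected $E_i$-group. Put $X=\prod_iR_{E_i/F}(X_i)$. Then the kernel of $H^3(F)\to H^3(F(X))$ is generated by the classes $\Cor_{E_i/F}r(X_i)$.
\end{enumerate}

Let $G$ be of type $\sfE_6$ with $t_G=0$. Choose $\xi\in H^1(F,G_0)$ such that $G$ is the twist of its quasi-split inner form $G_0$ by $\xi$. By the Rost invariant of $G$ we mean $r(\xi)$. The arguments below apply to any choice of $\xi$.

\subsection{Groups with an automorphism of order $2$}

\begin{lemma}\label{qs.lem}
If $G$ is quasi-split over an extension $F'$ of $F$, then $r(\xi)_{F'}=0$.
\end{lemma}

\begin{proof}
The image of $\xi$ in $H^1(F',G_0/C)$ is trivial by \cite[(31.6)]{KMRT}, so $\xi_{F'}$ comes from $H^1(F',C)$. The center $C$ lies in a quasi-trivial maximal torus of $G_0$, hence $\xi_{F'}$ is trivial.
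\end{proof}

\begin{proof}[Proof of Theorem~\ref{twelve.thm}]
Suppose $G$ has an automorphism of order $2$. The identity component of its fixed group is a reductive $F$-subgroup. Its derived group has type $\sfA_1\times\sfA_5$ or $\sfD_5$ if the automorphism is inner, and type $\sfC_4$ or $\sfF_4$ if it is outer \cite{Sp}. Thus $G$ contains an absolutely almost simple $F$-subgroup $G'$ of type $\sfA_1$, $\sfD_5$, $\sfC_4$ or $\sfF_4$. For a prime $p$, let $F_p$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $F$.

Assume first that $G'$ has type $\sfA_1$, $\sfD_5$ or $\sfC_4$. The field $F_3$ is quadratically closed, and its Brauer group has no $2$-torsion. Hence $G'$ splits over $F_3$, and $G_{F_3}$ is isotropic of inner type. By Tits's classification \cite{Ti}, it is split or has index $^1\sfE_{6,2}^{16}$ or $^1\sfE_{6,2}^{28}$. The first index requires a nontrivial Tits class. The second requires an anisotropic group of inner type $\sfD_4$, and there is none over $F_3$. So $G_{F_3}$ is split. By Lemma~\ref{qs.lem}, the order of $r(\xi)$ is prime to $3$.

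Assume now that $G'$ has type $\sfF_4$, so that it is the automorphism group of an Albert algebra. Over $F_2$ this algebra is reduced, because $F_2$ has no cubic field extension. It is therefore split by an extension $F'/F_2$ of degree at most $2$. The $F'$-rank of $G$ is then at least $4$, and the tables of \cite{Ti} show that $G_{F'}$ is quasi-split. By Lemma~\ref{qs.lem} we get $2r(\xi)_{F_2}=0$, so the order of $r(\xi)$ is not divisible by $4$.

In neither case does $r(\xi)$ have order $12$.
\end{proof}

\subsection{An example of type $^2\sfE_6$}

\begin{lemma}\label{tower.lem}
Every field $k_0$ has an extension $F$ such that $\cd_2F\leq3$ and the map $H^3(k_0)\to H^3(F)$ is injective.
\end{lemma}

\begin{proof}
We define fields $k_0\subset k_1\subset\cdots$ inductively. Consider all pairs $(k',\pi)$, where $k'/k_m$ is a finite separable extension and $\pi$ is a $4$-fold Pfister form over $k'$. Since $\pi\in I^3k'$, it is associated with a torsor $X_\pi$ under the split group $\gSpin_{16}$ over $k'$. Since $\pi\in I^4k'$, we have $r(X_\pi)=0$ by (R2). Let $k_{m+1}$ be the direct limit of the function fields of the finite products of the varieties $R_{k'/k_m}(X_\pi)$. By (R3), the map $H^3(k_m)\to H^3(k_{m+1})$ is injective.

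Put $F=\bigcup_mk_m$. Then $H^3(k_0)\to H^3(F)$ is injective. Let $F'/F$ be a finite separable extension. Any $4$-fold Pfister form over $F'$ is extended from a pair $(k',\pi)$ as above, with $F'=k'\otimes_{k_m}F$ for some $m$. The variety $R_{k'/k_m}(X_\pi)$ has an $F$-point, so $X_\pi$ has an $F'$-point and $\pi_{F'}$ is hyperbolic. As $H^4(F',\mathbb Z/2)$ is generated by symbols \cite{Vo}, this group is zero. Since this holds for every $F'$, we have $\cd_2F\leq3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main.thm}(2)]
Let $G_0$ be a quasi-split simply connected group of type $^2\sfE_6$ over a field $k$. By (R1), there are an extension $k_0/k$ and a class $\xi\in H^1(k_0,G_0)$ such that $r(\xi)$ has order $12$. Take $F/k_0$ as in Lemma~\ref{tower.lem}, and let $G$ be the twist of $(G_0)_F$ by $\xi_F$.

The group $G$ has trivial Tits class, and its Rost invariant still has order $12$. In particular it has outer type, by (R1). It satisfies (Out~2) by Theorem~\ref{main.thm}(1), and it has no automorphism of order $2$ by Theorem~\ref{twelve.thm}. An outer automorphism of finite order would have even order, so one of its powers would have order $2$. Hence every outer automorphism of $G$ has infinite order.
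\end{proof}

\end{document}
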